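# Learning Weak Nash Equilibria in Mean-Field Games Without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for computing Nash equilibria of mean-field games rest on structure such as monotonicity or contraction, and without it the problem is PPAD-hard. Muller et al. therefore proposed replacing Nash equilibria by correlated ones, in which a mediator hides information from the players. We show that in continuous time nothing needs to be hidden. If the population may react to public coin flips, then ε-Nash equilibria of every finite-state Lipschitz game with bounded jump rates can be computed in polynomial time, for any fixed accuracy, horizon and Lipschitz constant. In the $N$-player game the coins can be read from the timing of the moves, which gives ordinary approximate Nash equilibria with no mediator. The method also applies to Lasry–Lions games with quadratic cost in $\mathbb R^d$, at a cost polynomial in $d$ for couplings that can be estimated from samples. It takes $\exp(\tilde O(1/\epsilon))$ iterations, and we prove that this is optimal for finite-state games up to the logarithmic factor.

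## 1 Introduction

Mean-field games [1, 2] are meant to make equilibria of large populations computable. The standard algorithms, however, need a contraction [2], a potential [3] or monotonicity [4]. For general games, finding a mean-field Nash equilibrium is PPAD-hard [5], and even static anonymous games are hard at high accuracy [6].

Muller et al. [7] asked what can be learnt in *all* mean-field games. Their answer was correlated and coarse correlated equilibria, which are also studied in [8, 9]. These equilibria rely on secrecy: a player who learns what the population has been told to do may want to deviate. Publishing the recommendation at the start does not help. As [7] shows, the resulting *homogeneous* correlated equilibria are just mixtures of Nash equilibria.

We show that publishing it *gradually* does help. Random signals, which affect neither rewards nor dynamics, are announced over time. All players follow the same policy, each knows everything the others know about the signals, and none gains more than ε by deviating. This is a finite, approximate form of the *weak* mean-field equilibria of [10], which describe the limits of $N$-player Nash equilibria [11]. Our contributions are the following.

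- Weak ε-Nash equilibria admit a polynomial-time approximation scheme in continuous-time finite-state games, including those whose dynamics depend on the population (Theorem 2). In the same class, deterministic equilibria are PPAD-hard at constant accuracy (Proposition 1).
- The output gives an $(\epsilon+O(1/\sqrt N))$-Nash equilibrium of the $N$-player game. It uses no external signal and resists all history-dependent deviations (Theorem 5).
- For diffusion games with quadratic cost, the number of iterations is independent of the dimension (Theorem 6). For couplings that can be estimated from samples, the total cost is polynomial in the dimension (Theorem 7).
- Every algorithm needs $2^{\Omega(1/\epsilon)}$ evaluations of the reward, and no fully polynomial scheme exists in the oracle model (Theorem 8).

To our knowledge, these are the first polynomial-time approximation schemes for Nash equilibria, weak or deterministic, in this generality.

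Our algorithm runs a regret minimizer at each node of a tree. This design, and the telescoping sum in its analysis, come from the swap-regret algorithms of Dagan et al. [12] and Peng and Rubinstein [13]. There, the levels of the tree are mixed into a single strategy. Here they are periods of the game, and this is what produces a Nash equilibrium.

Recursion over time also appears in sparse sampling for stochastic games [14], which calls a Nash solver at each node. It appears as well in the nested Picard scheme of [15], which assumes a regular solution of the master equation. Delarue and Vasileiadis [16] make fictitious play converge in linear-quadratic games by adding common noise to the dynamics. Our signals leave the game unchanged.

Section 2 presents the obstacle and the idea, and Section 3 defines the equilibria. Section 4 proves the main theorem. Sections 5, 6 and 7 treat $N$-player games, diffusions and lower bounds.

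## Notations

**Setting.** There are $S$ states, $A\ge2$ actions, a horizon $T\ge1$ and an initial distribution $\mu_0$. Each player has a Poisson clock of rate one. Suppose it rings at time $t$, while she is in state $x$ and the population distribution is $\mu$. She then picks an action $a$, receives $r_t(x,a,\mu)$, and moves to a state drawn from $p_t(\cdot\mid x,a,\mu)$. She also receives $f_t(x,\mu)$ per unit of time and $g(x,\mu)$ at time $T$.

The functions $r,f,g$ take values in $[0,1]$, so expected payoffs lie in $[0,B]$ with $B=2T+1$. Up to rescaling, every finite game with bounded jump rates and rewards has this form.

**Regularity.** On distributions, $\|\cdot\|$ is the total variation norm. We assume that $r$ and $p$ are $L$-Lipschitz for the distance $|t-t'|+\|\mu-\mu'\|$, where $L\ge1$ is arbitrary.

The couplings $f$ and $g$ need only be measurable. When we count bit operations or pass to $N$ players, we take them $L'$-Lipschitz. Our bounds are polynomial in $L'$, so they cover local congestion costs, for which $L'$ is of order $S$.

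**Policy.** A policy $\pi$ gives a distribution $\pi(x)$ over actions at each state. If the population plays $\pi_t$ at time $t$, its flow solves
$$\dot\mu_t=\sum_{x,a}\mu_t(x)\,\pi_t(x,a)\,p_t(\cdot\mid x,a,\mu_t)-\mu_t .\tag{1}$$
The right side is $(L+2)$-Lipschitz in $\mu_t$, and $\|\mu_t-\mu_s\|\le|t-s|$. A piecewise constant family $(\pi_t)$ is a *deterministic ε-Nash equilibrium* if no player gains more than ε by deviating against its flow.

## 2 A Detour Through One-Decision Games

Continuous time alone does not make the problem easy.

**Proposition 1 (Deterministic equilibria are hard).** For some constant $\epsilon>0$, finding a deterministic ε-Nash equilibrium is PPAD-hard. This holds with $A=2$, $T=L=1$, $L'=\mathrm{poly}(S)$ and $g$ given by a circuit.

*Proof.* Write $|z|^2=\frac1m\sum_i z_i^2$. Rubinstein [17] proved that for some constant $c>0$ the following is PPAD-hard: given an efficiently computable map $F:[0,1]^m\to[0,1]^m$ that is $O(1)$-Lipschitz in this norm, find $z$ with $|F(z)-z|\le c$.

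Let a player start in state $(i,\bot)$ with $i$ uniform. At her first ring she picks $a\in\{0,1\}$ and moves to the absorbing state $(i,a)$. Put
$$z_i(\mu)=\frac{\mu(i,1)}{\max\{\mu(i,0)+\mu(i,1),\,1/(2m)\}} .$$
Let $r=f=0$ and $g((i,1),\mu)=\frac12(1+F_i(z)-z_i)$, with $g=\frac12$ at the other states. The best deviation gains
$$\frac{1-e^{-1}}{2m}\sum_i\Big[(1-z_i)(F_i(z)-z_i)_++z_i(z_i-F_i(z))_+\Big]\ \ge\ \frac14|F(z)-z|^2 .$$
Since $z$ can be computed from the policy to any accuracy, $\epsilon=c^2/16$ suffices. ∎

Here is the intuition for why gradual signals help in this game. Split time into $n$ periods, announce one signal per period, and fix a type $i$. Let $M_k(a)$ be the expected reward of action $a$ given the first $k$ signals.

Regret minimization, which needs no fixed point, can guarantee that obedient movers in period $k$ earn about $\mathbb E\max_aM_{k-1}(a)$. A deviator sees the $k$-th signal and earns at most $\mathbb E\max_aM_k(a)$. These differences telescope, and each period contains only an $O(1/n)$ fraction of the movers. The total gain is therefore $O(1/n)$.

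## 3 Notions of Mean-Field Equilibrium

**Definition 1 (Public device).** A public device consists of:

- times $0=t_0<\dots<t_n=T$;
- finitely valued random signals $j_1,\dots,j_n$, independent of the players' own randomness;
- a policy $\pi_u$ for each signal history $u$.

Signal $j_k$ is announced at time $t_{k-1}$. During the period $I_k=[t_{k-1},t_k)$ the population plays $\pi_{u_k}$, where $u_k=(j_1,\dots,j_k)$. The flow is given by (1).

**Definition 2 (Weak ε-Nash equilibrium).** A public device is a weak ε-Nash equilibrium if no strategy earns more than ε above obedience, in expectation, against its random flow. A strategy may use the player's whole history and all announced signals. In particular, it may use the past flow and the policy the population is currently playing.

Constant signals give deterministic equilibria. If only $j_1$ is random, we obtain the analogue of the homogeneous correlated equilibria of [7]. Every weak ε-Nash equilibrium is also an ε-coarse correlated equilibrium, because a deviator may ignore the signals.

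## 4 Learning Weak Nash Equilibria

### 4.1 Nested Online Mirror Descent

Let $h=T/n$ and $t_k=kh$, and take the signals independent and uniform on $\{1,\dots,K\}$. Signal histories are the nodes of a $K$-ary tree. For a node $u$ of depth $k$, let $\mu_u$ be the population distribution at time $t_k$. For a function $V$ on states, set
$$q_t(x,a,\mu;V)=r_t(x,a,\mu)+\sum_y p_t(y\mid x,a,\mu)V(y).$$
The algorithm calls Solve$(\varnothing)$ with learning rate $\eta=B^{-1}\sqrt{2\ln A/K}$.

> **Algorithm 1: Solve$(u)$, for a node $u$ of depth $k$.**
>
> If $k=n$, return $V_u=g(\cdot,\mu_u)$. Otherwise, for $j=1,\dots,K$ in order, put $v=uj$ and do the following.
>
> 1. Set $\pi_v(x,a)\propto\exp\big(\eta\sum_{i<j}Q_{ui}(x,a)\big)$.
> 2. Solve (1) on $I_{k+1}$ from $\mu_u$ under $\pi_v$. Record $\mu_v$ and $F_v(x)=\int_{I_{k+1}}f_t(x,\mu_t)\,dt$.
> 3. Compute $V_v=$ Solve$(v)$.
> 4. Set $Q_v(x,a)=q_{t_k}(x,a,\mu_u;V_v)$.
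> 5. Set $W_v(x)=F_v(x)+(1-h)V_v(x)+h\langle\pi_v(x),Q_v(x,\cdot)\rangle$.
>
> Return $V_u=\frac1K\sum_jW_{uj}$.

**Theorem 2 (Approximation scheme).** Let $0<\epsilon<\frac12$, and put
$$n=\lceil72LBT^2/\epsilon\rceil,\qquad K=\lceil18B^2T^2\ln A/\epsilon^2\rceil .$$
Then the policies $(\pi_v)$ form a weak ε-Nash equilibrium. The algorithm visits at most
$$2K^n=(T\ln A/\epsilon)^{O(LT^3/\epsilon)}$$
nodes, whatever the number of states. If $f$ and $g$ are $L'$-Lipschitz, it can be implemented in time $K^n\,\mathrm{poly}(S,A,L',e^{LT},1/\epsilon)$, given oracles for $r,p,f,g$.

For fixed $\epsilon,L,T$, the factor $K^n$ is polylogarithmic in $A$. In particular, the algorithm runs in polynomial time on the hard games of Proposition 1.

### 4.2 Convergence Properties

By induction, $0\le V_u\le1+2h(n-k)\le B$ at depth $k$. Hence $0\le Q_v\le B+1\le2B$ and $|W_v-V_v|\le2Bh$. For $V$ with values in $[0,B]$ and $|t-s|\le h$, the Lipschitz assumption gives
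$$|q_t(x,a,\mu_t;V)-q_s(x,a,\mu_s;V)|\le4LBh\tag{2}$$
along any flow.

Define the *gap* at a node $v$ and the *potential* at a node $u$ of depth $k$ by
$$\Gamma_v(x)=\max_aQ_v(x,a)-\langle\pi_v(x),Q_v(x,\cdot)\rangle,\qquad \Phi_u(x)=\max_aq_{t_k}(x,a,\mu_u;V_u)\in[0,2B].$$
The gap may be large at a given node. The next lemma shows that it is then paid for by an increase in the potential.

**Lemma 3.** Let $\delta=B\sqrt{2\ln A/K}$. For every internal node $u$ and state $x$,
$$\frac1K\sum_j\Gamma_{uj}(x)\le\frac1K\sum_j\Phi_{uj}(x)-\Phi_u(x)+\delta+6LBh .$$

*Proof.* By (2), $\max_aQ_{uj}(x,a)\le\Phi_{uj}(x)+4LBh$.

Exponential weights has average regret at most δ on any sequence of $K$ reward vectors in $[0,2B]^A$ [18, Theorem 2.2]. Since $q$ is affine in $V$, this gives
$$\frac1K\sum_j\langle\pi_{uj}(x),Q_{uj}(x,\cdot)\rangle\ \ge\ \max_aq_{t_k}\Big(x,a,\mu_u;\frac1K\sum_jV_{uj}\Big)-\delta .$$
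The function $\frac1K\sum_jV_{uj}$ is within $2Bh$ of $\frac1K\sum_jW_{uj}=V_u$. So the right side is at least $\Phi_u(x)-2Bh-\delta$. Subtracting the two bounds proves the lemma. ∎

Now fix a strategy of one player. Let $X_t$ be her state, $x_k=X_{t_k}$, and $R_k$ the reward she collects in $I_k$.

**Lemma 4.** For every strategy,
$$\mathbb E[R_k+V_{u_k}(x_k)]\le\mathbb E V_{u_{k-1}}(x_{k-1})+h\,\mathbb E\Gamma_{u_k}(x_{k-1})+7LBh^2 .$$
For the obedient strategy,
$$\mathbb E[R_k+V_{u_k}(x_k)]\ge\mathbb E V_{u_{k-1}}(x_{k-1})-7LBh^2 .$$

*Proof.* Write $v=u_k$. Let $\alpha_t$ be the mixed action she would use if her clock rang at $t$. The clock has intensity one, so
$$\mathbb E[R_k+V_v(x_k)-V_v(x_{k-1})]=\mathbb E\int_{I_k}\Big[f_t(X_t,\mu_t)+\langle\alpha_t,q_t(X_t,\cdot,\mu_t;V_v)\rangle-V_v(X_t)\Big]dt.\tag{3}$$

The integrand lies in an interval of length $3B$, and the clock rings in $I_k$ with probability at most $h$. Replacing $X_t$ by $x_{k-1}$ therefore costs at most $3Bh^2$. For the obedient player, this also replaces $\alpha_t$ by $\pi_v(x_{k-1})$. By (2), replacing $q_t$ by $Q_v$ costs at most $4LBh^2$.

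Up to these errors, $\mathbb E[R_k+V_v(x_k)]$ equals $\mathbb EW_v(x_{k-1})$ for the obedient player. For any player it is at most $\mathbb E[W_v(x_{k-1})+h\Gamma_v(x_{k-1})]$.

Finally, $j_k$ is uniform and independent of $(u_{k-1},x_{k-1})$. Hence $\mathbb EW_{u_k}(x_{k-1})=\mathbb EV_{u_{k-1}}(x_{k-1})$. ∎

*Proof of Theorem 2.* Sum Lemma 4 over $k$, recalling that $V_{u_n}=g(\cdot,\mu_T)$. Any deviation gains at most
$$h\sum_{k=1}^n\mathbb E\Gamma_{u_k}(x_{k-1})+14LBTh,$$
where the $x_k$ are the deviator's states.

Apply Lemma 3, using again the independence of $j_k$. Since $\mathbb P(x_k\ne x_{k-1})\le h$, we obtain
$$\mathbb E\Gamma_{u_k}(x_{k-1})\le\mathbb E\Phi_{u_k}(x_k)-\mathbb E\Phi_{u_{k-1}}(x_{k-1})+2Bh+\delta+6LBh .$$
The potentials telescope to at most $2B$. The gain is thus at most
$$T\delta+24LBTh\le2\epsilon/3 .$$

It remains to treat finite precision. The stored policies define an exact flow along each branch of the tree. Compute each of $\pi_v,F_v,Q_v,W_v,V_v$ to within ξ of what its formula gives from this exact flow and the previously stored quantities, keeping it in its range.

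By Grönwall's inequality, Euler's method for (1) achieves this accuracy in time $\mathrm{poly}(S,A,L',e^{LT},1/\xi)$ per node. The regret bound holds for whichever vectors $Q_v$ are stored, so errors do not propagate between siblings. Each inequality in Lemmas 3 and 4 then changes by $O(B\xi)$, and the gain by $O(nB\xi)$. Take ξ to be a small constant times $\epsilon/(nB)$. ∎

## 5 From Mean-Field to N-Player Nash Equilibria

In the corresponding $N$-player game, the initial states are independent with law $\mu_0$, and the empirical distribution replaces $\mu$ in $r,p,f,g$. All rings, actions and states are observed. Strategies may depend on the whole history, and there is no public device.

The players can produce the signals themselves. Lacker [11] uses idiosyncratic noise in a related way to realize certain weak equilibria. Let $s_k$ be the time from $t_{k-1}$ to the next ring of any player, and set
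$$j_k=\lceil Ke^{-Ns_k}\rceil .\tag{4}$$
Nobody acts in $I_k$ before that ring, so $j_k$ is known whenever it is needed.

**Theorem 5 (No mediator is needed).** Let $f$ and $g$ be $L'$-Lipschitz. Suppose that all players use the policies of Theorem 2 with the signals (4). This symmetric profile is an $\epsilon_N$-Nash equilibrium of the $N$-player game, where
$$\epsilon_N=\epsilon+C\sqrt{\frac{S+nK}{N}},\qquad C=\mathrm{poly}(L,L',T)\,e^{(L+2)T}.$$

The proof is in Appendix A. The population need only be large compared with $S+nK$, which is polynomial in $1/\epsilon$, although the tree is exponentially large.

## 6 Learning in Diffusion Games

We turn to the Lasry–Lions model with quadratic cost. A player controls $dX_t=\alpha_t\,dt+dZ_t$ in $\mathbb R^d$, where $Z$ is her own Brownian motion. She maximizes
$$\mathbb E\Big[\int_0^T\big(f(X_t,\mu_t)-\tfrac12|\alpha_t|^2\big)dt+g(X_T,\mu_T)\Big].$$
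The functions $f$ and $g$ are measurable, take values in $[0,1]$, and are $L$-Lipschitz in $x$.

Policies are now feedback drifts. Deviations are square-integrable controls adapted to $X_0$, $Z$ and the announced signals. In this section $B=T+1$, and asymptotic notation hides constants depending only on $L$ and $T$.

We use the Hopf–Cole, or Boué–Dupuis, formula [19]. Consider one period, started at $x$, and a path reward $G$ made of bounded running and terminal rewards that are Lipschitz in space. The optimal value is
$$\Lambda_x(G)=\ln\mathbb E_xe^{G},$$
where $\mathbb E_x$ refers to uncontrolled Brownian motion. It is attained by a feedback bounded by the Lipschitz constant of $G$. Under this feedback the path has density proportional to $e^G$. Writing $\mathbb E^G_x$ for this law, the expected control cost is $\mathbb E_x^GG-\Lambda_x(G)$.

The next algorithm nests the Joint Fictitious Play rule of [7], which responds to the average of past rewards.

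> **Algorithm 2: Solve$(u)$, for a node $u$ of depth $k$.**
>
> If $k=n$, return $V_u=g(\cdot,\mu_u)$. Otherwise set $\bar G_0=0$. For $j=1,\dots,K$ in order, put $v=uj$ and do the following.
>
> 1. Let $\pi_v$ be the optimal feedback on $I_{k+1}$ for $\bar G_{j-1}$, and compute its flow $\mu^v_t$ from $\mu_u$.
> 2. Compute $V_v=$ Solve$(v)$.
> 3. Set $G_j(\omega)=\int_{I_{k+1}}f(\omega_t,\mu_t^v)\,dt+V_v(\omega_{t_{k+1}})$ and $\bar G_j=\frac1j\sum_{i\le j}G_i$.
>
> Return $V_u(x)=\Lambda_x(\bar G_K)$.

Each node costs one forward and one backward linear parabolic equation.

**Theorem 6.** Algorithm 2 returns a weak ε-Nash equilibrium with
$$\epsilon=\frac{L^2B^2T}{n}+\frac{nB^2(1+\ln K)}{2K}.$$
Hence $(1/\epsilon)^{O(1/\epsilon)}$ nodes suffice, in every dimension.

*Proof.* By induction, at depth $k$ the function $V_u$ takes values in $[0,1+T-t_k]$ and is $L(1+T-t_k)$-Lipschitz. So each $G_j$ takes values in $[0,B]$, and all feedbacks are bounded by $LB$.

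*The obedient player.* At the child $uj$, starting from $x$, her expected period reward plus continuation $V_{uj}$ is
$$\ell_j=\mathbb E_x^{\bar G_{j-1}}[G_j-\bar G_{j-1}]+\Lambda_x(\bar G_{j-1}).$$
We have $\bar G_j=\bar G_{j-1}+(G_j-\bar G_{j-1})/j$. Hoeffding's lemma therefore gives
$$\Lambda_x(\bar G_j)-\Lambda_x(\bar G_{j-1})\le\frac1j\,\mathbb E_x^{\bar G_{j-1}}[G_j-\bar G_{j-1}]+\frac{B^2}{2j^2}.$$
Thus $\ell_j\ge j\Lambda_x(\bar G_j)-(j-1)\Lambda_x(\bar G_{j-1})-B^2/(2j)$. Averaging over $j$ yields
$$\frac1K\sum_j\ell_j\ge V_u(x)-\frac{B^2(1+\ln K)}{2K}.$$
Summing over periods, obedience earns at least $\mathbb EV_\varnothing(X_0)-nB^2(1+\ln K)/(2K)$.

*Late players.* Call a control *late* if on each $I_k$ it uses no signal beyond $j_{k-1}$. Its path on $I_k$ is independent of $j_k$, so it faces the average reward $\bar G_K$. By backward induction it earns at most $\mathbb EV_\varnothing(X_0)$.

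*Arbitrary players.* Project a control α onto the ball of radius $LB$, obtaining $\tilde\alpha$. This saves at least $LB\int|\alpha-\tilde\alpha|$ in cost and loses at most that much in reward. So we may assume $|\alpha|\le LB$.

The delayed control $\alpha_{t-h}\mathbf 1_{t\ge h}$ is late and costs no more than α. With the same Brownian motion, its path stays within $LBh$ of the original path. It therefore loses at most $L^2B^2h$, which concludes the proof. ∎

The differential equations can be replaced by simulation. Say that $f$ is *estimable* if it is $L$-Lipschitz in $\mu$ for the 1-Wasserstein distance and
$$\mathbb E|f(x,\hat\mu_m)-f(x,\mu)|\le L/\sqrt m\qquad\text{for all }x,\mu,m,$$
where $\hat\mu_m$ is the empirical law of $m$ independent samples from $\mu$. Examples are the couplings $\Psi(x,\int\varphi(x,y)\mu(dy))$ with real-valued, bounded, Lipschitz Ψ and φ.

**Theorem 7 (Polynomial cost in the dimension).** Let $f$ and $g$ be estimable. A randomized algorithm outputs, with probability at least $2/3$, a finite description of a weak ε-Nash equilibrium. It uses $\mathrm{poly}(d)\exp(\tilde O(\epsilon^{-2}))$ real operations, random samples, and evaluations of $f,g$ at empirical measures. At the same cost, the signals and an obedient path on the algorithm's time grid can be sampled to within ε in total variation.

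The proof is in Appendix B.

## 7 Limits on the Dependence on the Accuracy

We return to finite-state games. A *query* submits a distribution $\mu$ and receives the whole vector $g(\cdot,\mu)$. Algorithm 1 makes $K^n$ queries.

**Theorem 8 (Lower bounds).** Consider games with $T=L=1$, $r=f=0$, known dynamics independent of $\mu$, and $L'=\mathrm{poly}(1/\epsilon)$. Any randomized algorithm that outputs a weak ε-Nash equilibrium with probability at least $2/3$, in any representation, needs:

1. $2^{\Omega(1/\epsilon)}$ queries on games with $A=2^{O(1/\epsilon)}$;
2. $2^{\Omega(1/\sqrt\epsilon)}$ queries on games with $A=2$ and $S=\mathrm{poly}(1/\epsilon)$.

On the first family, Algorithm 1 makes $2^{O(\epsilon^{-1}\log(1/\epsilon))}$ queries. The second family rules out a fully polynomial scheme in this model.

The proof, in Appendix C, forces the algorithm to step through a binary counter protected by passwords. It is modelled on the reversible pebbling arguments of [20, 21]. Related lower bounds for swap regret appear in [12, 13, 22].

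## 8 Conclusion

In continuous time, at fixed accuracy, the hardness of mean-field Nash equilibria comes from requiring a deterministic flow. Once the flow may be random, regret minimization suffices, with no monotonicity and no private recommendations. A large finite population can supply the randomness itself.

These are complexity results, and the algorithms are far from practical at small ε. They also need decisions to be spread over time, so they do not cover every discrete-time game of [7]. In a one-shot game, a public signal only mixes Nash equilibria. It remains open which natural classes of games allow smaller trees, and how to select weak equilibria of high welfare.

# Appendices

## A Proof of Theorem 5

Put $\theta=\sqrt{(S+nK)/N}$, and let $C$ denote constants of the stated form. If $N\le2nK$ the claim is trivial, since payoffs lie in $[0,B]$. Otherwise $(N-1)h\ge\ln K$.

The variable $e^{-Ns_k}$ is uniform on $[0,1]$, and $j_k=1$ whenever $s_k\ge h$. So $j_k$ is uniform and depends only on the rings in $I_k$. Let $\mu_t$ be the flow (1) along these signals, and let $\nu_t$ be the empirical distribution. Player 1 uses an arbitrary strategy, and the others obey.

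**The population follows the flow.** Write $\nu_t$ as $\nu_0$ plus the integral of its drift plus a martingale $M_t$. The drift is the right side of (1) at $\nu_t$, with two exceptions:

- Player 1 contributes an error of at most $1/N$.
- Before the first ring of a period, the error is at most 1. These waiting times have total expectation at most $n/N$.

Jumps have squared Euclidean length at most $2/N^2$ and occur at rate at most $N$. Hence $\mathbb E\|M_t\|\le\sqrt{ST/N}$. Also $\mathbb E\|\nu_0-\mu_0\|\le\sqrt{S/N}$. Grönwall's inequality gives
$$\sup_t\mathbb E\|\nu_t-\mu_t\|\le C\theta .\tag{5}$$

**Player 1 barely affects the signals.** Let $s_k'$ be the waiting time for the other $N-1$ clocks, and put $j_k'=\lceil Ke^{-(N-1)s'_k}\rceil$. These signals are independent, uniform, and independent of player 1's clock.

We have $s_k=s_k'$ with probability $1-1/N$. Moreover $0\le U-U^{N/(N-1)}\le1/N$ for $U\in[0,1]$. Therefore
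$$\mathbb P(j_k\ne j'_k\text{ for some }k)\le n(K+1)/N\le2\theta^2 .$$

Consider an auxiliary system, driven by the same randomness, in which $j_k'$ is announced at $t_{k-1}$ and obedient players use it. A deviating player 1 keeps her strategy. The two systems coincide when all signals agree, so (5) also holds in the auxiliary system.

Player 1's realized reward is at most $T+1$ plus her number of rings. By Cauchy–Schwarz, her expected payoffs in the two systems differ by at most $C\theta$.

**Conclusion.** In the auxiliary system, player 1's clock still has intensity one, because the announcements concern only the other clocks. Also, $j'_k$ is independent of the earlier signals and of her state at $t_{k-1}$.

Identity (3) therefore holds with $\nu_t$ in place of $\mu_t$. By (5), restoring $\mu_t$ there and in the terminal reward costs $C\theta$ in total. The rest of the proof of Theorem 2 is unchanged. ∎

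## B Proof of Theorem 7

**An ideal algorithm.** Choose $n$ and $K$ so that Theorem 6 gives accuracy $\epsilon/2$. Refine the periods by a grid of mesh $s$, and modify Algorithm 2 in two ways:

- Replace the time integrals of $f$ by Riemann sums on this grid.
- Inside $f$ and $g$, replace $\mu_t^v$ by the empirical law $\hat\mu_t^v$ of $m$ fresh independent obedient paths along the branch to $v$.

The stored samples form the description of the device, since they determine its feedbacks through the formulas of Algorithm 2. The proof of Theorem 6 applies unchanged to these surrogate rewards. It remains to compare true and surrogate payoffs for controls bounded by $LB$.

The Riemann sums cause an error $O(\sqrt{ds})$. For the sampling error, put
$$e_{v,t}=f(\cdot,\hat\mu^v_t)-f(\cdot,\mu^v_t),$$
and let $\gamma_t$ be the law of $X_0+Z_t$. The law $\mu_t^v$ is fixed before its samples are drawn, and $|e_{v,t}|\le1$. Estimability thus gives $\mathbb E\|e_{v,t}\|^2_{L^2(\gamma_t)}\le L/\sqrt m$. The same holds for $g$.

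Condition on the stored samples and on all signals. By Girsanov's theorem, the law of a controlled $X_t$ has a density with respect to $\gamma_t$ whose $L^2(\gamma_t)$ norm is at most $e^{L^2B^2T/2}$. By Cauchy–Schwarz, the supremum of the sampling error over all these controls has expectation $O(m^{-1/4})$.

Take $s$ of order $\epsilon^2/d$ and $m$ of order $\epsilon^{-4}$. By Markov's inequality, the device is then a weak ε-Nash equilibrium with probability at least $0.9$.

**Implementation.** On each period, an obedient grid path has density proportional to $e^{\bar G_{j-1}}\in[1,e^B]$ with respect to a Gaussian path. Rejection sampling therefore produces all the required samples with $O(K^nmn)$ expected proposals, provided we can evaluate the functions $V_v$.

Estimate $V_u(x)=\ln\mathbb E_xe^{\bar G_K}$ using $M$ Gaussian paths, with independent recursive estimates at their endpoints. All estimates stay in $[0,B]$. The largest mean absolute error $\beta_k$ at depth $k$ satisfies
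$$\beta_n=0,\qquad\beta_k\le e^B(\beta_{k+1}+M^{-1/2}).$$
So every $\beta_k$ is at most $ne^{Bn}M^{-1/2}$. This also bounds the probability that a given acceptance decision differs from the ideal one.

With $M=\exp(\tilde O(1/\epsilon))$, all decisions agree with probability at least $0.9$. Capping the number of proposals at ten times its expected bound loses a further probability $0.1$. Each estimate costs
$$(KM)^n\,\mathrm{poly}(d,1/\epsilon)=\mathrm{poly}(d)\exp(\tilde O(\epsilon^{-2})).$$
The same procedure samples new obedient paths. ∎

## C Proof of Theorem 8

**Dynamics.** Fix $D\ge2$ and put $m=100D$. Split $[0,1]$ into $2D$ equal windows, arranged in $c$ groups. For part 1, take a single group, so $c=1$. For part 2, take singleton groups, so $c=2D$.

A player's initial state consists of a uniform index $i\le m$ and a uniform group. An action specifies one bit $a_w$ for each window $w$ of her group. At her first ring she moves to an absorbing state recording her index, group and action.

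If that ring occurs at time $t$ in window $w$, the new state also receives the *stamp* $w$ with probability $\rho(t)$, the distance from $t$ to the nearest endpoint of the window. These dynamics are 1-Lipschitz in $t$.

Consider the players with index $i$, group containing $w$, and stamp $w$. Their mass does not depend on the policy and is at least $1/\mathrm{poly}(D)$. The *poll* $P_w(i)$ is the fraction of them with $a_w=1$. For arbitrary $\mu$, we divide by the same known mass and clip to $[0,1]$. Along a flow, a poll is final once its window ends.

For $d=1,\dots,D$, define the *register* $y_d=P_{2d-1}\in[0,1]^m$ and the *flag* $z_d=\frac1m\sum_iP_{2d}(i)$.

**Rewards.** Draw an independent uniform password $\sigma_v\in\{0,1\}^m$ for every binary string $v$ of length less than $D$.

Write $[\xi\le b]$ for the function equal to 1 when $\xi\le b$, equal to 0 when $\xi\ge b+0.04$, and linear in between. Define $[\xi\ge b]$ symmetrically. Empty minima equal 1. For a string $v$ of length at most $D$, put
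$$\chi_v=\min_{l\le|v|}\big[\,|z_l-v_l|\le0.2\,\big].$$
For $|v|=d-1<D$, let $v^+=v01\cdots1$ have length $D$, and put
$$e_v=\frac1m\sum_i|y_d(i)-\sigma_v(i)|,\qquad o_v=\chi_{v^+}\min_{v'=v01^l,\ l\ge0,\ |v'|<D}[e_{v'}\le0.3].$$
Each such $v$ defines three tests.

| Window | Target bit for index $i$ | Weight |
|---|---|---|
| $2d-1$ | $\sigma_v(i)$ | $\chi_v\,[e_v\ge0.2]\,\max\{[e_v\le0.3],\,o_v\}$ |
| $2d$ | $1$ | $\chi_v\,[e_v\le0.2]\,[z_d\le0.8]$ |
| $2d$ | $0$ | $\chi_v\,[e_v\ge0.3]\,[z_d\ge0.2]$ |

Let Ω be the sum of all weights. A player who has moved passes a test if its window $w$ is in her group and $a_w$ equals its target. Her terminal reward is the total weight of the tests she passes, divided by $\max\{1,\Omega\}$. Other players receive 0.

In each window, at most one test can have positive weight, and the earlier polls determine which one. Whenever a weight is positive, the poll of its window differs from the target by at least $0.16$ on average over $i$. The reward lies in $[0,1]$ and is $\mathrm{poly}(D)$-Lipschitz.

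**An equilibrium reveals $\sigma_\varnothing$.** Consider the following deviation. When moving in a window $w$ of her group, the player draws the recommended action and overwrites $a_w$ with the target of the only test that can be active there. She can do this because the signals determine the earlier polls.

A poll weights times in proportion to $\rho(t)e^{-t}$. After normalization, this density is at most $4eD$ times the density $e^{-t}$ of the first ring. The deviation therefore gains at least
$$\frac{0.16}{4eDc}\,\mathbb E\min\{1,\Omega\}\ \ge\ \frac{\mathbb P(\Omega\ge1)}{70Dc}.$$
Set $\epsilon=1/(140Dc)$. In a weak ε-Nash equilibrium, all weights are then below 1 with probability at least $1/2$.

On this event, suppose that $\chi_v=1$ and $|v|<D$. The first test gives $e_v\notin[0.2,0.3]$. If $e_v<0.2$, the second test gives $\chi_{v1}=1$. If $e_v>0.3$, the third gives $\chi_{v0}=1$. Starting from $\chi_\varnothing=1$, this builds a string of length $D$.

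If the string contained a zero, it would equal $v^+$ for some $v$ with $e_v>0.3$ and $o_v=1$. The first test of $v$ would then have weight 1, a contradiction. So the string consists of ones, and in particular $e_\varnothing<0.2$.

**Finding $\sigma_\varnothing$ is slow.** Call $v$ *disclosed* once some query has $o_v>0$. Call a query *lucky* if $\chi_v>0$ and $e_v<0.34$ for some previously undisclosed $v$.

A query that is not lucky discloses at most one string $v$, and does so only if all the strings $v01^l$ of length less than $D$ were disclosed earlier. Its answer can be computed from the disclosed passwords alone.

Every string beginning with 0 has the form $v01^l$, where $v$ is empty or begins with 0. By induction on length, all such strings of length less than $D$ must be disclosed before $\varnothing$. Without luck, disclosing $\varnothing$ therefore takes at least $2^{D-1}$ queries.

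Suppose an algorithm makes fewer queries. Sample a terminal distribution from its output, which requires no access to $g$, and count it as one more query.

Simulate the run by answering every query as though it were not lucky. Undisclosed passwords are independent of this simulated transcript. By Hoeffding's inequality, each query is lucky with probability at most
$$De^{-2(0.16)^2m}\le De^{-5D}.$$
The real and simulated runs agree until the first lucky query. So the sample has $e_\varnothing<0.2$ with probability at most $2^{D-1}De^{-5D}<1/3$. For a successful algorithm this probability would be at least $\frac23\cdot\frac12=\frac13$, a contradiction.

For $c=1$ we have $A=4^D$ and $D=1/(140\epsilon)$. For $c=2D$ we have $A=2$, $S=\mathrm{poly}(D)$ and $D=(280\epsilon)^{-1/2}$. This proves both parts. ∎
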